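\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CoR}{\ensuremath{\mathrm{CoR}}}
\newcommand{\FOthree}{\ensuremath{\mathrm{FO}^{3}}}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\runin}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\runinB}[1]{\smallskip\noindent\textbf{#1}}

\title{The Exponential Gap between Three-Variable Logic and the\\
Calculus of Relations Survives Arbitrary Built-in Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
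\maketitle

\begin{abstract}
Uezato and Nakamura recently proved that translating three-variable
first-order logic (\FOthree) into the calculus of relations (\CoR) can
require exponentially many compositions. Their proof depends on the target
being unable to tell vertices apart, and we show that their hard queries
become easy once built-in relations are available. We prove that the
exponential gap nevertheless survives a linear order, arithmetic, and indeed
arbitrary built-in relations. A positive \FOthree\ formula of size $O(k)$
with one quantifier requires at least $2^k/6$ compositions on every
sufficiently large domain, and $2^k$ suffice. The bound holds more generally
for nonuniform algorithms that call Boolean matrix multiplication as a black
box and otherwise perform arbitrary operations of bounded fan-in. The proof
uses the triangle removal lemma to turn the entries of each product into
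disjunctions with fixed wiring. It then charges $2^kn^2/6$ events in a single
sparse random input to distinct entries.
\end{abstract}

\section{Introduction}

By a theorem of Tarski, \defn{three-variable first-order logic} (\FOthree)
and the \defn{calculus of relations} (\CoR) define the same binary queries
over binary signatures~\cite{Tar41,TG87}. The translation from \FOthree\ to
\CoR\ is exponential, and Uezato and Nakamura~\cite{UN26} showed that it has
to be, even when the target is a circuit. Their circuits, however, see a
structure only up to isomorphism: they have no order on the vertices and no
constants besides $\mathbf 0$, $\mathbf 1$ and $\mathbf{id}$~\cite[\S2.3]{UN26}.
\textbf{We prove that the blowup remains unavoidable when the target is given
arbitrary built-in relations.} Two reasons make this the setting of interest.

\runin{The role of built-in relations.}
Lower bounds that exploit symmetry often say little about ordered structures.
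For example, a simple game shows that the finite-variable hierarchy is strict
on graphs, whereas the same statement for ordered graphs was open for about
25 years, until Rossman's circuit lower bound for clique~\cite{Ros08}. With
arbitrary built-in relations, a lower bound for a logic is a lower bound for
nonuniform circuits.

\runin{The number of matrix multiplications.}
Composition is Boolean matrix multiplication, and the translation into \CoR\
is what makes \FOthree\ queries evaluable in subcubic time~\cite{NU26}. One
would like to know how many multiplications a query needs. But a program that
stores relations in arrays knows the indices of their entries, and it can sort
entries and move them around. The lower bound of~\cite{UN26} does not apply to
such programs. As we will see, it is false for them.

\subsection{Main results}

\runinB{Notation.}
A \defn{\CoR\ circuit} is a directed acyclic graph that computes binary
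relations from the input relations and $\mathbf 0,\mathbf 1,\mathbf{id}$ by
union, intersection, complement, converse and composition~$X;Y$. A circuit
\defn{with built-in relations} is designed for the domain $[n]$ and may use
any number of fixed relations on $[n]$ as further constants. These may be the
order, relations derived from arithmetic, or anything else that does not
depend on the input. We write $g_;(C)$ for the number of composition gates of
$C$. All other gates are free.

\runinB{The hard family and its translation (upper bound).}
The hard query of~\cite{UN26} is $G_k(x,y)=\exists z\,\theta_k(x,y,z)$, where
\[
 \theta_k(x,y,z)\coloneqq\bigwedge_{i=1}^k
 \bigl[(P_i(x,y)\land Q_i(x,z))\lor(Q_i(x,y)\land P_i(x,z))\bigr].
\]
We add a single atom and put
\[
 F_k(x,y)\coloneqq\exists z\,\bigl(E(z,y)\land\theta_k(x,y,z)\bigr).
\]
This formula has size $O(k)$. For $A\subseteq[k]$ let
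$H_A=\bigcap_{i\in A}P_i\cap\bigcap_{i\notin A}Q_i$. Expanding $\theta_k$
into disjunctive normal form gives
$F_k\equiv\bigcup_{A\subseteq[k]}H_A\cap(H_{[k]\setminus A};E)$, which uses
$2^k$ compositions and no built-in relations.

\runinB{Main result: lower bound.}
Built-in relations can save at most a constant factor.

\begin{theorem}[Arbitrary built-in relations; \S\ref{sec:charge}]\label{thm:main}
For every $k\ge1$ and every sufficiently large $n$, every \CoR\ circuit $C$
with built-in relations that computes $F_k$ on all structures with domain
$[n]$ satisfies $g_;(C)\ge2^k/6$.
\end{theorem}

The proof does not use the syntax of \CoR. A \defn{product program} computes
a sequence of Boolean matrix products. Each entry of each operand, and each
output, may be any function of a few input pairs and entries of earlier
products, taken from any positions. The program has \defn{width} at most $c$
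if there are at most $c$ products, all matrix dimensions are at most $cn$, and
``a few'' means at most $c$. Its \defn{cost} is the total number of entries in
the results of its products (\S\ref{sec:programs}).

\begin{theorem}[Black-box matrix multiplication; \S\ref{sec:charge}]\label{thm:program}
For all $k,c\ge1$ and every sufficiently large $n$, every product program of
width at most $c$ that computes $F_k$ on all structures with domain $[n]$ has
cost at least $2^kn^2/6$.
\end{theorem}

Here $c$ may be far larger than $2^k$. Thus it does not help to permute the
entries freely, to store a separate indicator matrix for every
$A\subseteq[k]$, or to use products of inner dimension $2^kn$.

\runinB{Over a single binary relation.}
Over any fixed binary vocabulary, \FOthree\ queries of size $m$ have \CoR\
circuits of size $2^{O(m/\log m)}$~\cite[Theorem~5.1]{UN26}. This bound is
optimal on ordered graphs as well.

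\begin{corollary}[Ordered graphs; \S\ref{sec:further}]\label{cor:graphs}
For every sufficiently large $m$ there is an \FOthree\ query of size at most
$m$ over one binary relation with the following property. Every \CoR\ circuit
that computes it on all finite ordered directed graphs has
$2^{\Omega(m/\log m)}$ compositions, even if it also uses arbitrary built-in
relations.
\end{corollary}

\runinB{Domain size and scope.}
The threshold for $n$ comes from the triangle removal lemma and is enormous,
whereas the bound of~\cite{UN26} already applies at $n=O(k4^k)$. Our theorems
concern exact computation of binary queries by Boolean products. We do not
prove versions for sentences, for randomized circuits, or for products over
rings.

\subsection{Limits of the earlier fold-counting argument}

The proof in~\cite{UN26} colors the pairs of a structure by subsets of $[k]$
so that the value of every gate at a pair depends only on its color. It then
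removes one color from one row, and shows that a composition can notice this
for at most two colors. A built-in order already destroys the first property.
This is not merely a defect of the proof.

\begin{proposition}[$G_k$ is easy; Appendix~\ref{app:easy}]\label{prop:easy}
For every $k\ge1$ and every $n$ divisible by $4^k$, a \CoR\ circuit with
built-in relations of size $k^{O(1)}$ computes $G_k$ on all structures with
domain $[n]$.
\end{proposition}

The reason is that $G_k$ asks only $2^k$ questions about each row, namely
which colors occur in it. A row has $n$ entries, so a circuit that can address
them has room for all the answers. The atom $E(z,y)$ removes this room: every
pair $(x,y)$ now has $2^k$ possible questions of its own.

\subsection{Technical overview}

Write $K=2^k$ and $N=n^2$. We fix $E$ to be a $d$-regular bipartite graph of
huge girth, where $d$ is a large constant. Each pair $(x,z)$ is a
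\emph{point}, which has any given color with probability $1/d$ and is
otherwise blank. Each pair $(x,y)$ is a \emph{selector} with a uniformly
random color. A selector and a color determine a \emph{line}: the question
whether one of the $d$ points $(x,z)$ with $E(z,y)$ has that color. There are
$\Theta(KN)$ lines, and the output reports the answers for the $\Theta(N)$
selected ones. We show that a program cannot avoid working on the unselected
lines too.

\runinB{Products become disjunctions (\S\ref{sec:linear}).}
After a tiny fraction of the input is fixed, each entry of a product is
constant or has a bounded number of terms that can still be true. Terms are
triangles, so the removal lemma lets us fix a little more, after which every
such term has one constant operand. Each entry is then a disjunction with
fixed wiring.

\runinB{Where a line is collected (\S\S\ref{sec:tame}--\ref{sec:popular}).}
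Suppose that a selected line is empty, and give one of its points the selected
color. The output changes. Consider the first cell that changes and that is
sensitive to a large part of the line. Typically it is a product entry, and it
is switched on by an operand that passes the same point on to many other
lines. Such an operand cannot take account of the selectors of all those
lines. It therefore switches the entry on whether or not the line is selected.

\runinB{Each entry is charged once (\S\S\ref{sec:stable}--\ref{sec:charge}).}
A random input has $\Theta(KN)$ lines on which exactly one point has the color
of the line. We charge each of them to the entry that would collect it if it
were selected. An entry that is already on cannot report a second event, so no
entry is charged twice.

The difficulty is that a circuit with negation can superpose many events in
one bit, and the switching lemma limits this only up to a factor
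$(\log d)^{O(1)}$, which is much larger than $K$. We arrange that every such
loss falls on a vanishing fraction of the events. The final count then loses
only an absolute constant.

\subsection{Further results}

Replacing $\lor,\land,\exists$ in $F_k$ by the addition, multiplication and
summation of a commutative semiring gives a query with three attributes in the
sense of Brijder, Gyssens and Van den Bussche~\cite{BGV22}. Call the semiring
\emph{positive} if $0\ne1$ and sums and products of nonzero elements are
nonzero. Examples are $\mathbb N$, the nonnegative reals and the tropical
semirings.

\begin{corollary}[Matrix query languages; \S\ref{sec:further}]\label{cor:semiring}
Fix a positive semiring, $k\ge1$, and a sufficiently large $n$. Every circuit
that computes the semiring version of $F_k$ from the inputs and arbitrary
constant $n\times n$ matrices, by entrywise sums and products, transposition
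and matrix multiplication, has at least $2^k/6$ matrix multiplications.
\end{corollary}

\subsection{Related work}

\paragraph{Succinctness results.}
Nakamura proved an exponential gap for a fragment of \CoR\ with restricted
complement~\cite{Nak22}, and Uezato and Nakamura for full \CoR~\cite{UN26}.
Both results are without built-in relations. Polynomial-time translations are
ruled out under the 3-Orthogonal Vectors hypothesis
in~\cite[\S7.5]{NU26}. Succinctness gaps between finite-variable fragments
appear in~\cite{GS05,VS24,BC26}. On pure linear orders, \FOthree\ sentences
translate polynomially into two-variable logic~\cite{GS05}, and hence into
\CoR. We know of no earlier unconditional superpolynomial gap between
\FOthree\ and \CoR\ in the presence of an order.

\paragraph{Lower-bound methods.}
Our first step adapts the deterministic restrictions of Chaudhuri and
Radhakrishnan~\cite{CR96} to matrix products. Graphs with few triangles per
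edge were used for lower bounds on combinatorial matrix multiplication
in~\cite{DKS18}; we use the removal lemma in the other direction, to simplify
a computation. That disjunctions over nearly disjoint sets cannot share work
is Nechiporuk's principle for monotone circuits (see~\cite{JS13}). Planting a
small pattern in a sparse random input and finding the first gate that is
sensitive to much of it is due to Rossman~\cite{Ros08}, and builds on the low
sensitivity of bounded-depth circuits~\cite{Has86,Bop97}. The query and the
plan of charging tests to compositions come from~\cite{UN26}. The additional
argument needed here, in \S\S\ref{sec:popular}--\ref{sec:charge}, is what
makes the count accurate to a constant factor in the presence of negation.

\subsection{Organization}
Section~\ref{sec:prelim} defines product programs and states the three
classical results we use. Section~\ref{sec:main} proves
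Theorems~\ref{thm:main} and~\ref{thm:program}. Section~\ref{sec:further}
derives the corollaries, and Appendix~\ref{app:easy} proves
Proposition~\ref{prop:easy}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Product programs}\label{sec:programs}

An \emph{input pair} is the list of the truth values of all input relations at
one pair in $[n]^2$. A product program computes Boolean matrix products
$Z_t=X_t;Y_t$ for $t=1,\dots,s$, and then an $n\times n$ output matrix. Each
entry of $X_t$ or $Y_t$ is a fixed Boolean function of some input pairs and
some entries of $Z_1,\dots,Z_{t-1}$. Each output entry is such a function of
input pairs and entries of $Z_1,\dots,Z_s$. The function and its arguments are
chosen separately for each entry. Width at most $c$ means that $s\le c$, that
all dimensions are at most $cn$, and that each function has at most $c$
arguments. The cost is the total number of entries of $Z_1,\dots,Z_s$.

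A \defn{cell} is an entry of one of these matrices. We call the entries of
$X_t,Y_t$ \emph{operands} and those of $Z_t$ \emph{product entries}. The
\defn{terms} of $Z_t(u,v)$ are the pairs $(X_t(u,w),Y_t(w,v))$. Distinct terms
of one entry have no operand in common.

\begin{lemma}\label{lem:cor}
A \CoR\ circuit with built-in relations and $s$ compositions is simulated by a
product program of width $2s+2$ and cost $sn^2$.
\end{lemma}
\begin{proof}
At $(u,v)$, the value of any gate is a function, depending on $u$ and $v$, of
the values at $(u,v)$ and $(v,u)$ of the inputs and of the composition gates
up to that gate.
\end{proof}

\subsection{Three classical tools}

\begin{description}[leftmargin=0pt,itemsep=2pt]
\item[Triangle removal~\cite{RS78}.] For every $\varepsilon>0$ there is
$\eta>0$ such that every graph with $v$ vertices and at most $\eta v^3$
triangles becomes triangle-free after deleting at most $\varepsilon v^2$
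edges.
\item[Switching~\cite{Has86}.] Let $f$ be computed by an unbounded fan-in
circuit of depth $h$ with $S$ gates, and let $t\ge1$. Leave each input free
with probability $(10t)^{-h}$ and otherwise fix it to a uniform bit,
independently. Except with probability $S2^{-t}$, the restricted function has
a decision tree of depth at most $t$. (Apply the switching lemma once for each
level.)
\item[Large girth~\cite{ES63}.] For all $d$ and $g$ there is a finite
$d$-regular bipartite graph of girth greater than $g$.
\end{description}

\section{The main exponential lower bound}\label{sec:main}

Fix $k$ and $c$, and put $K=2^k$ and $N=n^2$. We take $d$ large in terms of
$k,c$, and then $n$ large in terms of $k,c,d$. Constants in $O(\cdot)$ depend
only on $k,c$; \emph{polynomial} means $d^{O(1)}$; and $o(\cdot)$ refers to
$d\to\infty$. Fix a program of width at most $c$ that computes $F_k$. It has
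$O(N)$ cells.

\subsection{The reference inputs}

Choose disjoint sets $V_1,V_2\subseteq[n]$ of equal size $(1/2-o(1))n$. Let
$E\subseteq V_1\times V_2$ be a disjoint union of copies of a $d$-regular
bipartite graph of girth greater than $2^d$, covering $V_1\cup V_2$. The
relation $E$ stays fixed.

A \emph{color} is a subset of $[k]$. A pair in $[n]\times V_1$ is a
\defn{point}. It is either \emph{blank}, with all $P_i,Q_i$ false, or has a
color $\lambda$, with $P_i$ true exactly for $i\in\lambda$ and $Q_i$ true
exactly for $i\notin\lambda$. A pair in $[n]\times V_2$ is a \defn{selector}.
It has a color $\lambda$, with $Q_i$ true exactly for $i\in\lambda$ and $P_i$
true exactly for $i\notin\lambda$. All other pairs are blank. Points and
selectors are our \emph{variables}. The \emph{points of} a selector $(x,y)$
are the $d$ pairs $(x,z)$ with $E(z,y)$. By inspection of $\theta_k$,
\begin{equation}\label{eq:query}
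 F_k\text{ holds at a selector exactly when one of its points has the
 selector's color.}
\end{equation}

\subsection{Linearizing the products}\label{sec:linear}

Under a partial assignment to the variables, the \emph{support} of a cell is
the set of unfixed variables on which its value depends.

\begin{lemma}[Linearization]\label{lem:linear}
One can fix at most $N/d^2$ variables so that, for a polynomial $D$,
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item every support has size at most $D$, and every variable lies in at most
$D$ supports;
\item every product entry is constant or equals the disjunction of at most $D$
of its operands.
\end{enumerate}
\end{lemma}
\begin{proof}
We make at most $3c+1$ steps, each fixing at most $\gamma N$ variables, where
$\gamma=1/(4cd^2)$. Fixing more variables never enlarges a support.

\runin{Trimming.}
Suppose that $O(N)$ cells have supports of size at most $D$. At most
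$\gamma N$ variables lie in more than $O(D/\gamma)$ of these supports. We fix
those variables arbitrarily.

\runin{Making wide entries constant.}
Suppose inductively that the entries of $Z_1,\dots,Z_{t-1}$ have polynomial
supports. Then so do the operands of $Z_t$. After trimming, for some
polynomial $D$, their supports have size at most $D$ and each variable lies in
at most $D$ of them. Call two of these operands \emph{neighbors} if their
supports meet. Each has at most $D^2$ neighbors. A term is \emph{active} if
neither of its operands is identically $0$. An entry of $Z_t$ is \emph{wide}
if it has more than $M$ active terms, where $M$ is chosen below.

At most $c^2ND^2$ terms consist of two neighbors. Hence all but
$2c^2ND^2/M$ wide entries have at least $M/2$ active terms whose operands are
not neighbors. Put $r=\gamma/(8c^2D^2)$. Mark each operand that is not
identically $0$ with probability $r$, independently. For every marked operand
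with no marked neighbor, fix its support so that it becomes $1$. These
supports are disjoint.

An active term whose operands are not neighbors becomes true with probability
at least $r^2(1-r)^{2D^2}\ge r^2/2$, by an event that depends only on the
marks in its \emph{zone}: its two operands and their neighbors. A zone has at
most $4D^2$ members, and an operand lies in the zones of at most $2D^2$ terms
of a given entry. So among $M/2$ such terms of one entry, at least
$M/(16D^4)$ have pairwise disjoint zones. The probability that none becomes
true is at most $\exp(-r^2M/(32D^4))\le32D^4/(r^2M)$.

Now go through the wide entries one by one. If an entry is not yet constant,
make one of its terms true by fixing at most $2D$ variables. The expected
number of variables fixed in this step is at most
\[
 2c^2NrD+2D\cdot c^2N\Bigl(\frac{2D^2}{M}+\frac{32D^4}{r^2M}\Bigr),
\]
which is at most $\gamma N$ for a suitable polynomial $M$. Choose an outcome
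that meets this bound. Every entry of $Z_t$ is now constant or has at most $M$
active terms, so its support is polynomial. This completes the induction. The
outputs then have polynomial supports too, and trimming once more for all
cells gives~(a).

\runin{Removing triangles.}
For each $t$, form the tripartite graph on the row, inner and column indices
of $Z_t=X_t;Y_t$ whose edges are the nonconstant entries of $X_t$, $Y_t$ and
$Z_t$. Each triangle is an active term of a nonconstant entry, so there are
only $d^{O(1)}n^2$ triangles. Pad the graph to $3cn$ vertices. For large $n$,
the removal lemma gives at most $\gamma N/D$ edges that meet all triangles,
where $D$ is now the bound in~(a). Fix the supports of these cells. Afterwards
every active term of a nonconstant entry has an operand that is identically
$1$, and the entry is the disjunction of the other operands of these terms.
\end{proof}

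From now on these variables stay fixed, and we regard the program as a layered
circuit. Layer $0$ holds the variables. Layer $2t-1$ holds the operands of
$Z_t$, and layer $2s+1$ the outputs; each cell in an odd layer has at most $c$
inputs. Layer $2t$ holds the entries of $Z_t$, whose inputs are the operands
given by~(b). The \emph{cone} of a cell consists of the cell and everything
from which it is computed. Cones have polynomial size.

A selector is \emph{intact} if neither it nor any of its points has been
fixed. Each point belongs to $d$ selectors, so $(1/2-o(1))N$ selectors are
intact. A \defn{token} is a pair $(p,\lambda)$ of an unfixed point and a
color. For an intact selector $o$ and a color $\lambda$, the \defn{line}
$(o,\lambda)$ consists of the $d$ tokens $(p,\lambda)$ with $p$ a point of
$o$. There are at most $KN$ tokens, and each lies on at most $d$ lines. The
incidence graph of tokens and lines has girth greater than $2^d$. In
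particular, two lines share at most one token.

\begin{lemma}[Few incidences]\label{lem:forest}
Let $U$ be a set of tokens and $\cL$ a set of lines, both of polynomial size.
They have at most $|U|+|\cL|$ incidences. For $a\ge2$, at most $2|U|/a$ lines
contain $a$ or more tokens of $U$.
\end{lemma}
\begin{proof}
The incidences form a forest. Likewise, if $1\le b\le|U|$ lines each contain
at least $a$ tokens of $U$, then $ab<|U|+b$, so $b<|U|/(a-1)$. This excludes
$b=|U|$, and therefore bounds the number of all such lines.
\end{proof}

\subsection{Most cells are tame}\label{sec:tame}

A \emph{configuration} $\omega$ assigns values to the unfixed variables. In a
random configuration these values are independent. A selector is uniform, and
a point has each color with probability $1/d$ and is otherwise blank. A token
$\alpha=(p,\lambda)$ is \emph{present} if $p$ has color $\lambda$, and
\emph{available} if $p$ is blank. \defn{Planting} an available token gives $p$
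the color $\lambda$; the result is written $\omega+\alpha$. For a cell or
variable $X$, put
\[
 S_X=S_X(\omega)\coloneqq
 \{\alpha\text{ available}:X(\omega+\alpha)\ne X(\omega)\}.
\]

A \defn{change} $m$ gives new values to some variables, producing $\omega^m$.
Its \emph{weight} is the product of the probabilities of the new values. It is
\defn{critical} for $X$ at $\omega$ if it alters $X$ and no proper part of it
does. Let $W(X,\omega)$ be the total weight of the critical changes of at most
four variables. Given $L$, call $X$ \defn{tame} at $\omega$ if
$W(X,\omega)\le L$ and $W(X,\omega+\alpha)\le L$ for every available $\alpha$.

\begin{lemma}[Tameness]\label{lem:tame}
There is $L$ with $\log d\le L\le(\log d)^{O(1)}$ such that each cell is tame
except with probability $2^{-\Omega(\log^2d)}$.
\end{lemma}
\begin{proof}
The cell $X$ is computed from indicators of the values of variables by a
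circuit of depth $h=O(1)$ and polynomial size. Put $t=\lceil\log^2d\rceil$ and
$q=(10t)^{-h}$. Draw independent configurations $\omega,\omega'$ and a random
set $R$ that contains each variable with probability $q$. For $B\subseteq R$,
let $f(B)$ be the value of $X$ when $\omega$ is replaced by $\omega'$ on $B$.
We may generate $\omega,\omega'$ by drawing two values for each variable and
then a uniform bit that says which of them belongs to $\omega$. Given the
values, $f$ is a random restriction of a function of these bits. By the
switching lemma it has a decision tree of depth at most $t$, except with
probability $d^{O(1)}2^{-t}$.

Let $J$ count the minimal sets $B$ with $f(B)\ne f(\varnothing)$ and
$|B|\le4$. If $B'$ is a proper subset of such a $B$, the path of $B'$ in a
decision tree must query an element of $B\setminus B'$. So a tree of depth $t$
gives $J\le4t^4$. In any case $J$ is polynomial, because $B$ lies in the
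support of $X$. Hence $\Ex(J-4t^4)_+\le d^{O(1)}2^{-t}$. On the other hand,
$\Ex[J\mid\omega]\ge q^4W(X,\omega)$. Jensen's inequality now shows that
$W(X,\omega)\le L\coloneqq8t^4/q^4$ except with probability $d^{O(1)}2^{-t}$.

Planting a given token lowers the probability of a configuration by a factor
of at most $d$, and only the at most $KD$ tokens on the support of $X$ affect
$W$. A union bound finishes the proof.
\end{proof}

A \emph{light move} erases a present token or recolors a selector; it has
weight at least $1/K$. A change is \defn{short} if it consists of at most
three light moves and at most one planting, and \defn{light} if it is short
and has no planting. A tame cell $X$ satisfies $|S_X|\le dL$. At $\omega$, and
at each $\omega+\alpha$, it has $O(L)$ critical light changes and $O(dL)$
critical short changes.

\subsection{Tests are noticed by product entries}

A \defn{test} at $\omega$ is a pair $(\alpha,\ell)$, with $\ell=(o,\lambda)$,
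such that
\begin{itemize}[itemsep=0pt]
\item $o$ has color $\lambda$, and no token of $\ell$ is present;
\item $\alpha\in\ell$ is available, and so are at least $d/2$ tokens of
$\ell$;
\item every cell in the cone of the output at $o$ is tame.
\end{itemize}
By~\eqref{eq:query}, planting any available token of $\ell$ changes that
output. There are always at most $Nd$ tests.

\begin{lemma}[Number of tests]\label{lem:tests}
The expected number of tests is $(1/(2e)-o(1))Nd$.
\end{lemma}
\begin{proof}
For each intact selector, the line of its color has no present token with
probability $(1-1/d)^d$. Given this, the expected number of unavailable tokens
on the line is at most $K$. By Lemma~\ref{lem:tame}, the whole cone is tame
with probability $1-o(1)$.
\end{proof}

Until \S\ref{sec:charge} we fix an arbitrary $\omega$. A set of tests is
\defn{negligible} if it has size $o(Nd)$, uniformly in $\omega$. We will
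discard a bounded number of negligible sets.

Put $u_j=d^{\,8^{-j}/2}$, so that $u_0=\sqrt d$ and $u_{j-1}=u_j^8$. A cell or
variable $X$ in layer $j$ is \defn{thick} for a line $\ell$ if
$|S_X\cap\ell|\ge d/u_j$. No variable is thick. For a test $(\alpha,\ell)$,
the output at the selector of $\ell$ is thick for $\ell$ and is changed by
$\alpha$. Among the cells in its cone with these two properties, choose one in
the lowest layer and call it the \defn{gate} of the test. All such choices are
made by a fixed rule.

As there are $O(1)$ layers, we fix $j\ge1$, write $u=u_j$, and consider the
tests whose gates lie in layer $j$. Note that $u^8\le\sqrt d$ and
$L^{O(1)}=o(u)$. A \defn{link} is a pair $(g,\ell)$ in which $g$ is a tame
cell of layer $j$ that is thick for $\ell$. Each test has a link, formed by
its gate and its line. By Lemma~\ref{lem:forest},
\begin{equation}\label{eq:links}
 \text{there are }O(NLu)\text{ links}.
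\end{equation}

\begin{lemma}[Carriers]\label{lem:carrier}
For all but negligibly many tests $(\alpha,\ell)$, the gate $g$ is a product
entry with $g(\omega)=0$, and it has an input $X$ with
\[
 X(\omega)=0,\qquad X(\omega+\alpha)=1,\qquad |S_X\cap\ell|<d/u^8.
\]
\end{lemma}
\begin{proof}
Some input of $g$ is changed by $\alpha$. By the choice of $g$, no such input
$X$ is thick for $\ell$, so $|S_X\cap\ell|<d/u^8$. If $j$ is odd, then $g$ has
at most $c$ inputs, so each link has at most $cd/u^8$ tests.
By~\eqref{eq:links} these tests are negligible.

If $j$ is even, $g$ is a disjunction. Suppose that $g(\omega)=1$, and take an
input $X$ with $X(\omega)=1$. Every token that changes $g$ also changes $X$.
Thus $\alpha\in S_X$ and $|S_X\cap\ell|\ge d/u$, a contradiction. So
$g(\omega)=0$, and any input changed by $\alpha$ has the stated properties.
\end{proof}

We keep only these tests. For each we choose one such $X$, its \defn{carrier}.

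\subsection{Most carriers serve many lines}\label{sec:popular}

A pair $(X,\alpha)$ is \defn{popular} if at least $u^5$ tests have token
$\alpha$ and carrier $X$. Let $\cT$ be the set of popular pairs. Then
\begin{equation}\label{eq:popular}
 |\cT|\le Nd/u^5.
\end{equation}

\begin{lemma}[Popularity]\label{lem:popular}
For all but negligibly many tests, the carrier and the token form a popular
pair.
\end{lemma}
\begin{proof}
Define an auxiliary bipartite graph $\Gamma$ by joining a token $\eta$ to a
line $\ell$ if $\eta\in S_g$ for some link $(g,\ell)$. By~\eqref{eq:links} it
has $O(NdL^2u)$ edges. Put $\Delta=dL^3u$. Only $O(N/L)$ vertices have degree
greater than $\Delta$, and each occurs in at most $d$ tests. Discard these
tests, and delete these vertices from $\Gamma$.

Call a remaining test \emph{bad} if its carrier and token are not a popular
pair. Cells that carry fewer than $d/L$ bad tests account for $O(Nd/L)$ tests
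in all. Let $X$ carry at least $d/L$ bad tests, and let $R_X$ and $\cL_X$ be
the sets of their tokens and lines. A token occurs in fewer than $u^5$ of
them, and a line in fewer than $d/u^8$ by Lemma~\ref{lem:carrier}. Hence
\[
 |R_X|\ge\frac d{Lu^5},\qquad|\cL_X|\ge\tau\coloneqq\frac{u^8}L.
\]
Every $\eta\in R_X$ is joined in $\Gamma$ to every $\ell\in\cL_X$. Indeed,
there is a link $(g,\ell)$ such that $g(\omega)=0$ and $X$ is an input of $g$.
Planting $\eta$ switches on $X$, and therefore $g$.

For a token $\eta$ of $\Gamma$, let $\cL(\eta)$ be its neighborhood, and let
$Q(\eta)$ be the set of tokens with at least $\tau$ neighbors in $\cL(\eta)$.
Then $|\cL(\eta)|\le\Delta$ and $|Q(\eta)|\le\Delta^2/\tau$. By
Lemma~\ref{lem:forest}, at most $\Delta+\Delta^2/\tau$ tests lie in
$Q(\eta)\times\cL(\eta)$. But every bad test carried by $X$ lies in this set
for every $\eta\in R_X$. Counting twice, the number of bad tests carried by
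all such cells $X$ is at most
\[
 KN\Bigl(\Delta+\frac{\Delta^2}\tau\Bigr)\frac{Lu^5}d
 =KN\Bigl(L^4u^6+\frac{dL^8}u\Bigr)=o(Nd).\qedhere
\]
\end{proof}

\subsection{Stability under short changes}\label{sec:stable}

A change $m$ \defn{disturbs} a token $\eta$ if it touches the point of $\eta$,
or if some $(Y,\eta)\in\cT$ has $Y(\omega^m)\ne Y(\omega)$ or
$Y(\omega^m+\eta)\ne Y(\omega+\eta)$. Thus, if $(Y,\eta)\in\cT$ and $\eta$ is
not disturbed, planting $\eta$ still switches on $Y$ at $\omega^m$.

\begin{lemma}[Stability]\label{lem:stable}
For all but negligibly many tests $(\alpha,\ell)$, every short change that is
light or plants $\alpha$ disturbs at most $16d/u^4$ tokens of $\ell$.
\end{lemma}
\begin{proof}
For a short change $m$, let $U(m)$ be the set of tokens $\eta$, on points not
touched by $m$, such that $m$ is critical for $Y$ at $\omega$ or at
$\omega+\eta$ for some $(Y,\eta)\in\cT$. This set has polynomial size by
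Lemma~\ref{lem:linear}(a). Carriers are tame, so~\eqref{eq:popular} gives
\[
 \sum_{m\text{ light}}|U(m)|=O(NdL/u^5),\qquad
 \sum_{m\text{ short}}|U(m)|=O(Nd^2L/u^5).
\]
Call $(m,\ell)$ \emph{disruptive} if $|U(m)\cap\ell|\ge d/u^4$. By
Lemma~\ref{lem:forest} there are $O(NL/u)$ disruptive pairs with $m$ light,
and $O(NdL/u)$ disruptive pairs altogether. Discard $(\alpha,\ell)$ if
$(m,\ell)$ is disruptive for some $m$ that is light or plants $\alpha$. A pair
of the first kind removes at most $d$ tests, and a pair of the second kind at
most one. So the discarded tests are negligible.

Consider a remaining test and a change $m$ as in the statement. If $m$
disturbs $\eta$ without touching its point, then $\eta\in U(m')$ for one of
the at most $15$ nonempty parts $m'$ of $m$. Each part is light or plants
$\alpha$. Hence at most $15d/u^4+4\le16d/u^4$ tokens of $\ell$ are disturbed.
\end{proof}

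A line $\bar\ell$ is \defn{visible} to $g$ if
$|S_g\cap\bar\ell|\ge d/(2u^2)$. By Lemma~\ref{lem:forest}, at most $4Lu^2$
lines are visible to a tame cell. A \defn{rival change} for a link $(g,\ell)$
is obtained as follows. Take a line $\bar\ell\ne\ell$ that is visible to $g$
and has exactly one present token. Erase that token, and give arbitrary colors
to the selectors of $\ell$ and $\bar\ell$. A link has at most $4K^2Lu^2$ rival
changes, and all of them are light.

Call a test $(\alpha,\ell)$ \defn{regular} if it satisfies
Lemma~\ref{lem:carrier}, with gate $g$ and carrier $X$, and
\begin{enumerate}[label=(R\arabic*),itemsep=0pt]
\item $(X,\alpha)\in\cT$, and for at least $d/u^2$ tokens $\eta\in\ell$ there
is an input $Y$ of $g$ with $(Y,\eta)\in\cT$;
\item every short change that is light or plants $\alpha$ disturbs at most
$16d/u^4$ tokens of $\ell$;
\item $\alpha$ lies on no line other than $\ell$ that is visible to $g$;
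\item no rival change for $(g,\ell)$ disturbs $\alpha$.
\end{enumerate}

\begin{lemma}[Regular tests]\label{lem:regular}
All but negligibly many tests are regular.
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:carrier}, \ref{lem:popular} and~\ref{lem:stable} give the
carrier, the first part of~(R1), and~(R2). We bound the remaining failures for
a single link. If the second part of~(R1) fails, fewer than $d/u^2$ of its
tests satisfy the first part. At most $4Lu^2$ of its tests violate~(R3), since
two lines share at most one token. If one of its tests satisfies~(R2), then at
most $4K^2Lu^2\cdot16d/u^4$ of its tests violate~(R4). So $O(Ld/u^2)$ tests
fail for each link, and $O(NdL^2/u)$ fail in all, by~\eqref{eq:links}.
\end{proof}

\subsection{Each entry is charged at most once, and the main lower bound}
\label{sec:charge}

We now vary the configuration and combine all layers. Let $\omega^+$ be a
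configuration in which the token $\alpha$ of the line $\ell=(o,\lambda)$ is
present. Write $\omega^+[\alpha,\ell]$ for the result of erasing $\alpha$ and
giving $o$ the color $\lambda$. Call $(\alpha,\ell)$ a \defn{claim} at
$\omega^+$ if it is a regular test at $\omega^+[\alpha,\ell]$, and
\emph{charge} the claim to the gate of that test. The color of $o$ in
$\omega^+$ plays no part in this definition. This is the source of the factor
$K$.

\begin{lemma}[One claim per entry]\label{lem:once}
At any $\omega^+$, each product entry is charged at most once.
\end{lemma}
\begin{proof}
Suppose that distinct claims $(\alpha,\ell)$ and $(\bar\alpha,\bar\ell)$ are
charged to $g$. Put $\omega=\omega^+[\alpha,\ell]$ and
$\bar\omega=\omega^+[\bar\alpha,\bar\ell]$. Both tests use the parameter $u$
of the layer of $g$, and $g(\omega)=g(\bar\omega)=0$. By the definition of a
test, $\alpha$ is the only token of $\ell$ present in $\omega^+$, and
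$\bar\alpha$ is the only such token of $\bar\ell$. In particular
$\ell\ne\bar\ell$.

We first show that $\bar\ell$ is visible to $g$ at $\omega$. To pass from
$\bar\omega$ to $\omega$, we recolor at most two selectors and, if
$\alpha\ne\bar\alpha$, plant $\bar\alpha$ and erase $\alpha$. Apply (R1) and
(R2) for $(\bar\alpha,\bar\ell)$ at $\bar\omega$ to this change. They give at
least
\[
 d/u^2-16d/u^4\ge d/(2u^2)
\]
tokens of $\bar\ell$ whose planting at $\omega$ switches on an input of $g$.
Since $g(\omega)=0$, they all belong to $S_g(\omega)$, as required.

By~(R3) for $(\alpha,\ell)$, the token $\alpha$ is not on $\bar\ell$. So
$\alpha\ne\bar\alpha$, and $\bar\alpha$ is the only token of $\bar\ell$
present in $\omega$. Let $m$ be the change at $\omega$ that erases
$\bar\alpha$ and gives the selectors of $\ell$ and $\bar\ell$ their colors in
$\bar\omega$. It is a rival change for $(g,\ell)$, and
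$\omega^m+\alpha=\bar\omega$. By (R1) and (R4), the carrier $X$ of
$(\alpha,\ell)$ satisfies
\[
 X(\bar\omega)=X(\omega^m+\alpha)=X(\omega+\alpha)=1.
\]
But $X$ is an input of the disjunction $g$, and $g(\bar\omega)=0$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:program}]
Fix $\alpha\in\ell$ and a configuration $\omega$ at which $(\alpha,\ell)$ is a
regular test. There are $K$ configurations $\omega^+$ with
$\omega^+[\alpha,\ell]=\omega$, one for each color of the selector. Each has
at least $1/d$ times the probability of $\omega$. By Lemmas~\ref{lem:tests}
and~\ref{lem:regular},
\[
 \Ex[\#\text{claims}]\ \ge\ \frac Kd\,\Ex[\#\text{regular tests}]
 \ =\ \Bigl(\frac1{2e}-o(1)\Bigr)KN.
\]
As $2e<6$, this is at least $KN/6$ for large $d$. By Lemma~\ref{lem:once}, the
number of claims never exceeds the number of product entries, which is the
cost of the program.
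\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $g_;(C)<2^k$. Lemma~\ref{lem:cor} then gives a program of
width at most $2^{k+1}$ and cost $g_;(C)\,n^2$. Apply
Theorem~\ref{thm:program} with $c=2^{k+1}$.
\end{proof}

\section{Fixed vocabularies and matrix query languages}\label{sec:further}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
We use the encoding of~\cite[\S5.2]{UN26}, applied to $2k+2$ symbols. It turns
a structure on $V$ into a directed graph on $V\times I$, where
$q=|I|<8(k+1)$. Each block of its edge relation, between two layers
$V\times\{i\}$ and $V\times\{i'\}$, is empty, the identity, or one of the
input relations. One layer is distinguished. For each symbol $R$ there is an
\FOthree\ formula of size $O(\log(k+1))$ that, when its first argument is in
this layer, holds exactly if its second argument is also in this layer and $R$
holds of the corresponding pair.

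Substitute these formulas for the atoms of $F_k$. The result $\widehat F_k$
has size $O(k\log(k+1))$. If $x,y$ are in the distinguished layer, the first
conjunct of $\theta_k$ forces $z$ into it as well. So $\widehat F_k$ agrees
with $F_k$ on that layer.

Let a circuit with $s<2^k$ compositions compute $\widehat F_k$, and fix its
order and its other built-in relations on $[n]\times I$. As in
Lemma~\ref{lem:cor}, we obtain a product program for $F_k$ on $[n]$ whose
width is bounded in terms of $k$ and whose cost is $sq^2n^2$. For large $n$,
Theorem~\ref{thm:program} gives $s\ge2^k/(6q^2)$. Take
$k=\lfloor\varepsilon m/\log m\rfloor$ for a small constant $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semiring}]
Sending every nonzero element to $1$ is a homomorphism from a positive
semiring onto the Boolean semiring. Apply it entrywise to the computation on
inputs with entries $0$ and $1$. The constant matrices become built-in
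relations, and we obtain a \CoR\ circuit for $F_k$ with one composition for
each matrix multiplication. Theorem~\ref{thm:main} applies.
\end{proof}

\appendix
\section{Small circuits for \texorpdfstring{$G_k$}{Gk} with built-in relations}
\label{app:easy}

\begin{proof}[Proof of Proposition~\ref{prop:easy}]
Put $W=4^k$. The \emph{profile} of a pair lists its $2k$ input bits. Cut the
columns into blocks of length $W$, and index the offsets in a block by the $W$
possible profiles.

Call a Boolean circuit of fan-in two \emph{small} if it has size $Wk^{O(1)}$
and depth $k^{O(1)}$. A small circuit can be run on every block of every row
at once by $k^{O(1)}$ \CoR\ gates. To do so, arrange it in layers of at most
$rW$ gates, with $r=k^{O(1)}$, and store each layer in $r$ relations.
Composition on the right with a built-in relation lets every offset read a
prescribed offset of its own block. So $2r^2$ compositions fetch the arguments
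of the next layer, and built-in masks select the gate types.

A \emph{lookup} takes $W$ keys and $W$ records, each record consisting of a
key and a bit, where keys are profiles. For each key it returns the
disjunction of the bits of the records with that key. Lookups have small
circuits: sort all items by key with Batcher's network~\cite{Bat68}, spread
the disjunction through each run of equal keys by doubling, and sort the items
back.

We compute $G_k$ in four steps.
\begin{enumerate}[itemsep=0pt]
\item By a lookup, record at offset $\pi$ whether profile $\pi$ occurs in the
block.
\item Compose with the built-in relation ``same offset''. Every block now
holds the table of the profiles that occur in its row.
\item For $i=1,\dots,k$, update the table as follows. The new entry at a
profile whose $(P_i,Q_i)$-bits are $(a,b)$ is the disjunction of the old
entries obtained by replacing $(a,b)$ with any $(a',b')$ such that
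$(a\land b')\lor(b\land a')$. This is a small circuit. At the end, the entry
at $\pi$ is the value of $G_k$ at any pair of this row with profile $\pi$.
\item Look up the profile of each pair in this table.\qedhere
\end{enumerate}
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bat68} K. E. Batcher. Sorting networks and their applications.
\emph{AFIPS Spring Joint Computer Conference}, 307--314, 1968.
\bibitem{BC26} C. Berkholz and H. Chen. Compiling existential-positive queries
to bounded-variable fragments. arXiv:2611.26869, 2026.
\bibitem{Bop97} R. B. Boppana. The average sensitivity of bounded-depth
circuits. \emph{Inf. Process. Lett.} 63:257--261, 1997.
\bibitem{BGV22} R. Brijder, M. Gyssens, and J. Van den Bussche. On matrices
and $K$-relations. \emph{Ann. Math. Artif. Intell.} 90:181--210, 2022.
\bibitem{CR96} S. Chaudhuri and J. Radhakrishnan. Deterministic restrictions
in circuit complexity. \emph{STOC}, 30--36, 1996.
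\bibitem{DKS18} D. Das, M. Kouck\'y, and M. Saks. Lower bounds for
combinatorial algorithms for Boolean matrix multiplication. \emph{STACS},
2018.
\bibitem{ES63} P. Erd\H{o}s and H. Sachs. Regul\"are Graphen gegebener
Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Univ. Halle-Wittenberg,
Math.-Natur. Reihe} 12:251--257, 1963.
\bibitem{GS05} M. Grohe and N. Schweikardt. The succinctness of first-order
logic on linear orders. \emph{Log. Methods Comput. Sci.} 1(1:6), 2005.
\bibitem{Has86} J. H{\aa}stad. Almost optimal lower bounds for small depth
circuits. \emph{STOC}, 6--20, 1986.
\bibitem{JS13} S. Jukna and I. Sergeev. Complexity of linear Boolean
operators. \emph{Found. Trends Theor. Comput. Sci.} 9(1):1--123, 2013.
\bibitem{Nak22} Y. Nakamura. Expressive power and succinctness of the positive
calculus of binary relations. \emph{J. Log. Algebr. Methods Program.} 127,
2022.
\bibitem{NU26} Y. Nakamura and Y. Uezato. A fine-grained dichotomy for
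bounded-variable query evaluation. arXiv:2610.04573, 2026.
\bibitem{Ros08} B. Rossman. On the constant-depth complexity of $k$-clique.
\emph{STOC}, 721--730, 2008.
\bibitem{RS78} I. Z. Ruzsa and E. Szemer\'edi. Triple systems with no six
points carrying three triangles. \emph{Colloq. Math. Soc. J\'anos Bolyai}
18:939--945, 1978.
\bibitem{Tar41} A. Tarski. On the calculus of relations. \emph{J. Symb. Log.}
6:73--89, 1941.
\bibitem{TG87} A. Tarski and S. Givant. \emph{A Formalization of Set Theory
without Variables}. AMS, 1987.
\bibitem{UN26} Y. Uezato and Y. Nakamura. An exponential succinctness gap
between three-variable logic and the calculus of relations. arXiv:2609.26778,
2026.
\bibitem{VS24} H. Vinall-Smeeth. From quantifier depth to quantifier number:
separating structures with $k$ variables. \emph{LICS}, 2024.
\end{thebibliography}
\end{document}
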